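\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{\bf\Large The exact threshold for the prevention of blowup\\ in reaction-diffusion equations\\ by multiplicative white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
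\begin{document}
\maketitle

\begin{abstract}
We determine the drifts $b$ for which some noise coefficient $\sigma$ makes every solution of
\[
\dot u=\tfrac12u''+b(u)+\sigma(u)\xi
\]
global, where $\xi$ is space-time white noise on $\R_+\times[0,1]$ and the boundary conditions are Dirichlet. For a nonnegative nondecreasing $b$, such a $\sigma$ exists if and only if $\int^\infty z^2\,\d z/(1+b(z))=\infty$, and it can then be taken smooth and positive. If the integral converges, then large solutions blow up for every locally Lipschitz $\sigma$, and all solutions blow up almost surely if $\sigma$ has no zeros. Thus the dividing line between $z\log z$ and $z(\log z)^{1+\varepsilon}$, known for weak noise, moves to one between $z^3\log z$ and $z^3(\log z)^{1+\varepsilon}$ when the noise coefficient is unrestricted. In contrast, noise that is constant in space can prevent the blowup caused by any drift.
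\end{abstract}

\section{Introduction}

We study the stochastic reaction-diffusion equation
\begin{equation}\label{SHE}
\dot u(t,x)=\tfrac12u''(t,x)+b(u(t,x))+\sigma(u(t,x))\xi(t,x),\qquad t>0,\ 0<x<1,
\end{equation}
driven by space-time white noise $\xi$, with $u(t,0)=u(t,1)=0$ and $u(0)=u_0$. The coefficients $b,\sigma:\R\to\R$ are always locally Lipschitz, and $u_0$ lies in the space $C_0$ of continuous functions on $[0,1]$ that vanish at both ends. Truncating the coefficients and applying \cite[Ch.~3]{Walsh} gives a unique continuous mild solution, which is Markov, on a random interval $[0,\tau)$. Here
\[
\tau=\lim_{N\to\infty}\tau_N,\qquad \tau_N:=\inf\{t:\|u(t)\|_\infty\ge N\}.
\]
We say that the solution blows up when $\tau<\infty$.

How fast may $b$ grow without forcing blowup? For constant $\sigma\ne0$ the answer is Osgood's test $\int^\infty\d z/b(z)=\infty$; see Bonder and Groisman \cite{BG} and Foondun and Nualart \cite{FN}. Dalang, Khoshnevisan and Zhang \cite{DKZ} obtained global solutions for $b(z)=O(|z|\log|z|)$ and $\sigma(z)=o(|z|(\log|z|)^{1/4})$. Salins \cite{S22} and Joseph and Ovhal \cite{JO} extended Osgood's test to wider classes of equations in which the noise is weak compared with the drift.

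Strong noise can defeat Osgood's test. This is familiar for ordinary differential equations (see, for instance, \cite{Mau}), and it has recently been proved for \eqref{SHE} with a noise that does not depend on $x$.

\begin{theorem}[Chen and Zhang \cite{CZ}]\label{th:CZ}
Replace $\xi$ by the derivative of a real Brownian motion. Then for every locally Lipschitz $b$ there is a locally Lipschitz $\sigma$ such that \eqref{SHE} has a global solution for every continuous $u_0$ with compact support in $(0,1)$.
\end{theorem}

White noise is more delicate, because a large $\sigma$ causes blowup by itself. For $b=0$ and $\sigma(z)=z^\gamma$, blowup is possible if and only if $\gamma>3/2$ \cite{M91,MS,M00,S25}. Nevertheless, Salins \cite{S24} showed that on the circle white noise can prevent the blowup caused by $b(z)=Az^\beta$ when $\beta<2$, and when $\beta=2$ and $A$ is small. As far as we know, these are the largest drifts for which global solutions have been obtained. In the other direction, the results of Salins and Zhang \cite{SZ}, together with \cite{M00}, show that $b(z)=z^\beta$ with $\beta\ge3$ can blow up under every power $\sigma(z)=z^\gamma$. This says nothing about other choices of $\sigma$, since solutions with different noise coefficients are not ordered.

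Our purpose is to find the exact limit of what white noise can do.

\begin{definition}
The drift $b$ is \emph{stabilizable} if there is a locally Lipschitz $\sigma$ such that $\P\{\tau=\infty\}=1$ for every $u_0\in C_0$.
\end{definition}

\begin{theorem}\label{th:main}
Suppose that $b$ is monotone near $+\infty$ and near $-\infty$. Then $b$ is stabilizable if and only if
\begin{equation}\label{test}
\int_0^\infty\frac{z^2\,\d z}{1+b_+(z)}=\infty
\qquad\text{and}\qquad
\int_0^\infty\frac{z^2\,\d z}{1+b_-(-z)}=\infty.
\end{equation}
\end{theorem}

Theorem \ref{th:main} follows from the next two results and the symmetry $u\mapsto-u$. Neither of them requires $b$ to be monotone. Put $\phi(x):=\sin(\pi x)$.

\begin{theorem}\label{th:blow}
Suppose that, near $+\infty$, we have $b\ge b_0$ for a positive nondecreasing function $b_0$ with $\int^\infty z^2\,\d z/b_0(z)<\infty$. Let $\sigma$ be any locally Lipschitz function.
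\begin{enumerate}
\item[(i)] If $u_0\ge0$ and $M:=\int_0^1u_0\phi\,\d x>0$, then $\P\{\tau>M^{-2/3}\}\le CM^{-2/3}$. The constant $C$ depends only on $b$ and $\max_{[-3,2]}|\sigma|$.
\item[(ii)] If $\sigma$ has no zeros, then $\P\{\tau\le T\}>0$ for every $u_0\in C_0$ and $T>0$.
\item[(iii)] If $\sigma$ has no zeros and $b$ is bounded below, then $\tau<\infty$ a.s.\ for every $u_0\in C_0$, and $\tau$ has an exponential tail.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:glob}
Suppose that
\[
\int_0^\infty\frac{z^2\,\d z}{1+\max_{0\le y\le z}b_+(y)}=\infty,
\]
and that the same holds with $b(y)$ replaced by $-b(-y)$. Then there is a smooth, strictly positive $\sigma$ such that $\P\{\tau=\infty\}=1$ for every $u_0\in C_0$.
\end{theorem}

In particular, every drift that is $O(|z|^3\log|z|)$ is stabilizable, while no drift that exceeds $z^3(\log z)^{1+\varepsilon}$ near $+\infty$ is. For the nonnegative convex drifts of \cite{BG} we obtain a dichotomy. Either some nonvanishing $\sigma$ makes all solutions global, or every nonvanishing $\sigma$ makes all solutions blow up almost surely.

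Here is the heuristic reason for \eqref{test}. At height $z$ the noise breaks the solution into peaks of width $z^2/\sigma(z)^2$ and mass $m(z)=z^3/\sigma(z)^2$. As in \cite{MS}, these peaks behave like a branching process whose generations are the dyadic heights. If $\sum_jm(2^j)<\infty$, then the noise carries mass upward before it can destroy it. To overcome the drift one needs $\sigma^2\gtrsim b$, and hence $m(z)\lesssim z^3/b(z)$. So the drift can be overcome only if $\sum_j8^j/b(2^j)=\infty$.

The proof of Theorem \ref{th:blow} has to work for a $\sigma$ about which nothing is known. We add to Kaplan's functional $\int u\phi$ \cite{Kap}, which was also used in \cite{BG}, a convex correction that involves all scales. Its It\^o term dominates the quadratic variation of $\int u\phi$ \emph{whatever the integrand of the noise is}, and the drift pays for what the Laplacian takes from it. For Theorem \ref{th:glob} we follow Salins \cite{S25,S24} in first bounding the quadratic variation of the total mass, and then deducing a bound on the supremum. The second step is done by a new iteration, which reaches the exact threshold.

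The method of Theorem \ref{th:blow} also applies in higher dimensions, where the power $3$ becomes Fujita's exponent $1+2/d$ \cite{Fuj}.

\begin{theorem}\label{th:Riesz}
Consider $\dot u=\frac12\Delta u+b(u)+\sigma(u)\xi$ on the torus $\R^d/\mathbb Z^d$. Let $\xi$ be white in time with spatial covariance $\kappa(x)\asymp|x|^{-\alpha}$, where $0<\alpha<2\wedge d$. Suppose that $\sigma(z)\ge0$ and $b(z)\ge c_0z^\beta-c_1$ for $z\ge0$, where $c_0>0$ and $\beta>1+2/d$. Let $u$ be a nonnegative continuous solution with blowup time $\tau$, and let $M:=\int u_0>0$. Then
\[
\P\{\tau>t\}\le C(1+t^{-1})M^{1-\beta}\qquad\text{for all $t>0$},
\]
where $C$ does not depend on $\sigma$.
\end{theorem}

\begin{remark}
We do not prove a converse to Theorem \ref{th:Riesz}. Also, the coefficient $\sigma$ of Theorem \ref{th:glob} is adapted to $b$ and is not a power, so we do not address the conjecture of \cite{SZ} about pure powers.
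\end{remark}

\noindent\textbf{Remarks on notation.}
\begin{enumerate}
\item We write $a_\pm$ or $a^\pm$ for $\max(\pm a,0)$, and $\ip{\cdot}{\cdot}$ for the inner product of $L^2[0,1]$. The symbols $\iint_t$ and $\iint$ denote integrals over $(0,t)\times(0,1)$ and $(0,\infty)\times(0,1)$.
\item $\cG_t$ is the Dirichlet semigroup of $\frac12\partial_x^2$, and $G_t(x,y)$ is its kernel. We write $(G\circledast f)(t,x):=\iint_tG_{t-r}(x,y)f(r,y)\,\d r\,\d y$, and $G\circledast(k\xi)$ for the corresponding Walsh integral.
\item A \emph{test function} is a $q\in C^2[0,1]$ with $q(0)=q(1)=0$.
\item The positive constants $c,C$ may change from line to line. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$.
\end{enumerate}

\section{Prelude to the proofs}

This section concerns random fields of the form
\begin{equation}\label{lin}
Y=\cG Y_0+G\circledast f+G\circledast(k\xi),
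\end{equation}
where $Y_0\in C_0$, the fields $f$ and $k$ are predictable, $f$ is a.s.\ bounded on bounded time intervals, and $k$ is bounded by a constant. We call $f$ the \emph{drift} and $k$ the \emph{noise} of $Y$. By \cite[Ch.~3]{Walsh}, $Y$ has a continuous version and satisfies the weak form of \eqref{lin}. Moreover, $G\circledast(k\xi)$ is locally H\"older continuous of order $1/8$ in $t$ and $1/4$ in $x$. To apply our lemmas up to a stopping time, we set $f$ and $k$ equal to zero after that time.

\subsection{Confining a stochastic convolution}

Part (i) of the next lemma is a variant of \cite[Theorem 1.2]{S25}. Part (ii) estimates the cost of keeping a stochastic convolution between two walls. Its proof uses thresholding, as in nonlinear approximation \cite{DeV}.

\begin{lemma}\label{lem:conf}
Let $s,H>0$, let $g$ be predictable with $|g|\le s$, and put $W:=G\circledast(g\xi)$ and $I:=\E\iint|g|^3$. Then, with universal implied constants:
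\begin{enumerate}
\item[(i)] $\P\{\sup|W|\ge H\}\lesssim s^3H^{-6}I$.
\item[(ii)] There is a continuous adapted random field $\nu$ such that $|W-G\circledast\nu|\le H$ everywhere and $\E\iint|\nu|\lesssim sH^{-3}I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $W$ to $\R^2$ so that it is odd and $2$-periodic in $x$ and vanishes for $t\le0$. Let $\rho$ be a smooth probability density, even in $x$ and supported in $(0,1)\times(-1,1)$. Put $\rho_n(t,x):=8^n\rho(4^nt,2^nx)$ for $n\ge0$, and $\rho_{-1}:=0$. Define
\[
D_n:=(\rho_n-\rho_{n-1})*W,\qquad\vartheta_n:=\rho_n+\rho_{n-1}.
\]
The partial sums of $\sum_{n\ge0}\vartheta_n*D_n$ are $\rho_n*\rho_n*W$, so this series converges to $W$.

Put
\[
r_n:=2^nH^2/s^2,\qquad \delta_n:=c\min(r_n,1/r_n)^{1/16},
\]
where the universal constant $c$ is chosen so that $\sum_n\delta_n\le1/2$. Let $p=p(n)$ be $3$ if $r_n\le1$, and $8$ otherwise. By Lemma \ref{lem:A1},
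\begin{equation}\label{Dn}
\E\iint|D_n|^p\lesssim2^{-np/2}s^{p-3}I=r_n^{-p/2}H^ps^{-3}I.
\end{equation}

Jensen's inequality gives $\sup|\vartheta_n*D_n|^p\lesssim8^n\iint|D_n|^p$. Hence
\[
\P\{\sup|W|\ge H\}\le\sum_n\P\{\sup|\vartheta_n*D_n|>\delta_nH\}
\lesssim s^3H^{-6}I\sum_nr_n^{3-p/2}\delta_n^{-p}.
\]
The last sum is bounded by a universal constant. This proves (i).

For (ii), let $\widetilde D_n:=D_n\1\{|D_n|>\delta_nH\}$ and $\widetilde W:=\sum_n\vartheta_n*\widetilde D_n$. Then $|W-\widetilde W|\le2\sum_n\delta_nH\le H$. On a bounded time interval, H\"older continuity gives $\sup|D_n|=O(2^{-n/4})=o(\delta_n)$ a.s., so only finitely many $\widetilde D_n$ are nonzero there. Thus $\widetilde W$ is smooth. It is odd and $2$-periodic in $x$, it vanishes for $t\le0$, and it is adapted because $\rho$ is supported in $\{t>0\}$. It follows that $\widetilde W=G\circledast\nu$ with $\nu:=(\partial_t-\frac12\partial_x^2)\widetilde W$.

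Finally, $\|(\partial_t-\frac12\partial_x^2)\vartheta_n\|_{L^1}\lesssim4^n$ and $|\widetilde D_n|\le(\delta_nH)^{1-p}|D_n|^p$. So \eqref{Dn} yields
\[
\E\iint|\nu|\lesssim sH^{-3}I\sum_nr_n^{2-p/2}\delta_n^{1-p}\lesssim sH^{-3}I.\qedhere
\]
\end{proof}

\subsection{A Kato inequality}

There is no pointwise It\^o formula for \eqref{lin}, because the correction term is infinite. But Kato's inequality \cite{Kato} survives if the noise vanishes near the kink.

\begin{lemma}\label{lem:Kato}
Let $Y$ be as in \eqref{lin}, and suppose that $k=0$ on $\{|Y|<\delta\}$ for some $\delta>0$. Put $\chi:=\1\{Y>0\}$. Then a.s.,
\begin{equation}\label{Kato1}
Y_+\le\cG Y_0^++G\circledast(\chi f)+G\circledast(\chi k\xi).
\end{equation}
Moreover, for every test function $q\ge0$, the continuous process $\Lambda(q)$ defined by
\begin{equation}\label{Kato2}
\ip{Y_+(t)}q=\ip{Y_0^+}q+\int_0^t\left(\tfrac12\ip{Y_+}{q''}+\ip{\chi f}q\right)\d r+\iint_t\chi kq\,\d\xi-\Lambda_t(q)
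\end{equation}
is a.s.\ nondecreasing.
\end{lemma}

\begin{proof}
Fix $t_1<t_2$ and a nonnegative $p\in C^{1,2}([t_1,t_2]\times[0,1])$ that vanishes at $x=0,1$. Let $0<a<\delta/2$, and let $\Psi$ be smooth and convex, with $\Psi=0$ on $(-\infty,0]$ and $\Psi'=1$ on $[a,\infty)$. For each $x$, the process $Y^\varepsilon(t,x):=(\cG_\varepsilon Y(t))(x)$ is a semimartingale. Apply It\^o's formula to $p\Psi(Y^\varepsilon)$, integrate in $x$, and use $\Psi'(Y^\varepsilon)(Y^\varepsilon)''\le(\Psi(Y^\varepsilon))''$. With time integrals over $(t_1,t_2)$, this gives
\begin{align*}
\ip{\Psi(Y^\varepsilon)}p\Big|_{t_1}^{t_2}\le{}&\int\ip{\Psi(Y^\varepsilon)}{\dot p+\tfrac12p''}\,\d t
+\iint\cG_\varepsilon\big(p\Psi'(Y^\varepsilon)\big)\,(f\,\d t\,\d y+k\,\d\xi)\\
&+\frac12\iint p\,\Psi''(Y^\varepsilon(t,x))\int_0^1G_\varepsilon(x,y)^2k(t,y)^2\,\d y\,\d t\,\d x.
\end{align*}
The field $Y$ is uniformly continuous on $[t_1,t_2]\times[0,1]$, and $Y^\varepsilon\to Y$ uniformly there. So there is a random $\varrho>0$ with the following property for all small $\varepsilon$: if $\Psi''(Y^\varepsilon(t,x))\ne0$, then $|Y(t,y)|<\delta$, and hence $k(t,y)=0$, whenever $|y-x|\le\varrho$. Since $G_\varepsilon$ is dominated by the Gaussian kernel, the last term tends to $0$ a.s.

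Let $\varepsilon\to0$ and then $a\to0$. The other terms converge by dominated convergence, and we obtain
\[
\ip{Y_+}p\Big|_{t_1}^{t_2}\le\int\ip{Y_+}{\dot p+\tfrac12p''}\,\d t+\iint\chi p\,(f\,\d t\,\d y+k\,\d\xi).
\]
The choice $p=q$ shows that $\Lambda(q)$ is nondecreasing. The choice $t_1=0$, $p(t)=\cG_{t_2-t}q$ with $0\le q\in C_c^\infty(0,1)$ gives \eqref{Kato1}, by the stochastic Fubini theorem and continuity.
\end{proof}

\begin{lemma}\label{lem:mass}
If $Y$ is as in \eqref{lin} and $Y\ge0$, then a.s.\ $\|Y_0\|_\infty+\iint_tf+\iint_tk\,\d\xi\ge0$ for all $t$.
\end{lemma}

\begin{proof}
Use the concave test functions $1-(2x-1)^{2n}$, which increase to $1$ on $(0,1)$.
\end{proof}

We will combine Lemma \ref{lem:mass} with a consequence of the Dambis--Dubins--Schwarz theorem and the reflection principle. If $\cM$ is a continuous local martingale with $\cM_0=0$, then for $a,y>0$,
\begin{equation}\label{DDS}
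\P\Big\{\inf_t\cM_t\ge-a,\ \langle\cM\rangle_\infty\ge y^2\Big\}\le a/y.
\end{equation}

\subsection{Removing the noise near zero}\label{sec:dec}

Fix $T>0$. Apply Lemma \ref{lem:conf}(ii) with $H=1$ to $g:=\sigma(u)\1\{|u|\le2\}\1\{t<\tau\wedge T\}$, and put $Y:=u-(W-G\circledast\nu)$. Then
\begin{equation}\label{dec}
|Y-u|\le1,\qquad\E\iint|\nu|\lesssim T\big(1+\max_{[-2,2]}|\sigma|\big)^4,
\end{equation}
and $\nu$ does not depend on $N$. Up to time $\tau_N\wedge T$, the field $Y$ has the form \eqref{lin} with
\[
Y_0=u_0,\qquad f=b(u)+\nu,\qquad k=\sigma(u)\1\{|u|>2\}.
\]
Since $k=0$ on $\{|Y|<1\}$, Lemma \ref{lem:Kato} applies. The noise that appears in it is
\[
h:=\chi k=\sigma(u)\1\{u>2\}.
\]

\section{Proof of Theorem \ref{th:blow}}

\subsection{A Lyapunov functional}

Choose $j_1\ge3$ such that $b_0$ is positive, nondecreasing and at most $b$ on $[2^{j_1-3},\infty)$. For $j\ge j_1$, define
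\[
\mu_j:=\frac{8^j}{b_0(2^{j-3})},\qquad m_j:=\sum_{i\ge j_1}2^{-|i-j|/2}\mu_i,\qquad\ell_j:=2^{-j}m_j.
\]
The hypothesis on $b_0$ implies $\sum_j\mu_j<\infty$. Therefore
\begin{equation}\label{mj}
\sum_jm_j<\infty,\qquad m_j\ge\mu_j,\qquad2^{-1/2}\le\frac{m_{j+1}}{m_j}\le2^{1/2},\qquad\frac{\ell_j}3\le\ell_{j+1}\le\ell_j.
\end{equation}
Fix $J\ge j_1$ with $\ell_J\le1/8$, and put $B(z):=b_0(z/2)\1\{z>2^{J-1}\}$. Since $(\mu_j)$ is bounded,
\begin{equation}\label{cubic}
z^3\lesssim1+B(z)\qquad\text{for $z\ge0$.}
\end{equation}

For $j\ge J$, let $R_j:=(1-\ell_j^2\partial_x^2)^{-1}$ with Dirichlet boundary conditions, and let
\[
\cP_j:=\sum_{i=J}^j2^{i-j-1}R_i.
\]
These operators have symmetric nonnegative kernels, $\cP_j1\le1$, and $\cP_j\phi$ is a multiple of $\phi$ with factor at most $1$. Also, $\cP_j=\frac12\cP_{j-1}+\frac12R_j$, where $\cP_{J-1}:=0$.

Let $\psi$ be smooth and convex, with $\psi=0$ on $(-\infty,\frac12]$, $\psi''=1$ on $[1,2^{15}]$, and $\psi''$ compactly supported. For a nonnegative $v\in C_0$, put $a_j:=2^{-j}\cP_jv+\1\{j=J\}$ and
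\[
V(v):=\ip v\phi+\varepsilon\sum_{j\ge J}m_j2^j\ip{\psi(a_j)}\phi.
\]
Only finitely many terms are nonzero, since $v$ is bounded. It\^o's formula for $V$ will involve the following three quantities:
\begin{align*}
\Phi_v&:=\phi+\varepsilon\sum_jm_j\cP_j(\phi\psi'(a_j)),\\
\cD(v)&:=\frac\varepsilon2\sum_jm_j\ip{\psi'(a_j)(\cP_jv)''}\phi,\\
\Theta_v(y)&:=\frac\varepsilon2\sum_j\ell_j\int_0^1\psi''(a_j(x))\cP_j(x,y)^2\phi(x)\,\d x.
\end{align*}

\begin{lemma}\label{lem:V}
There is an $\varepsilon>0$ with $\varepsilon\|\psi'\|_\infty\sum_jm_j\le1$ such that, for all nonnegative $v\in C_0$:
\begin{enumerate}
\item[(a)] $\ip v\phi\le V(v)\le2\ip v\phi+C$ and $\phi\le\Phi_v\le2\phi$;
\item[(b)] $\cD(v)\ge-C\ip v\phi-\frac12\ip{B(v)}\phi$;
\item[(c)] $\Theta_v\ge c\phi^2$.
\end{enumerate}
The constants depend only on $b_0$ and $j_1$.
\end{lemma}

\begin{proof}
Part (a) follows from $0\le\psi(a)\le\|\psi'\|_\infty a$ for $a\ge0$, and $\cP_j\phi\le\phi$.

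(b) Since $(R_iv)''=\ell_i^{-2}(R_iv-v)$, we have $(\cP_jv)''\ge-\ell_j^{-2}v$. So the term $j=J$ is at least $-C\ip v\phi$. For $j>J$, let $v_j:=v\1\{v>2^{j-2}\}$. Where $\psi'(a_j)\ne0$ we have $\cP_jv>2^{j-1}$, hence $\cP_jv_j>2^{j-2}$, and hence $v\le v_j+\cP_jv_j$. Because $m_j\ell_j^{-2}=4^j/m_j$, the terms $j>J$ sum to at least
\[
-\varepsilon\|\psi'\|_\infty\sum_{j>J}\frac{4^j}{m_j}\ip{v_j}\phi.
\]
Consider a point where $v>2^{J-1}$, and let $n>J$ satisfy $2^{n-2}<v\le2^{n-1}$ there. By \eqref{mj}, the sequence $4^j/m_j$ grows geometrically, and so at that point
\[
\sum_{j>J}\frac{4^j}{m_j}v_j\lesssim\frac{8^n}{m_n}\le b_0(2^{n-3})\le B(v).
\]
At all other points the left-hand side vanishes. Thus (b) holds when $\varepsilon$ is small.

(c) By symmetry, assume $0<y\le1/2$. Let $x_j:=y+\ell_j$ and $I_j:=[y+\ell_j/3,x_j]$, so that $x_{j+1}\in I_j$. Write $\bar a_j:=2^{-j}\cP_jv$. Then $\bar a_{j+1}\ge\bar a_j/4$. By Lemma \ref{lem:A2}(i), any two values of $\bar a_j$ on $I_j$ are within a factor $16$ of each other.

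Since $v$ is bounded, there is a least $j\ge J$ with $\bar a_j(x_j)\le2^{10}$. For this $j$ we have $a_j\le2^{14}+1$ on $I_j$. We also have $a_j\ge1$ on $I_j$. This is clear if $j=J$, and if $j>J$ it follows from
\[
\bar a_j(x_j)\ge\tfrac14\bar a_{j-1}(x_j)\ge\tfrac1{64}\bar a_{j-1}(x_{j-1})>16.
\]
Therefore $\psi''(a_j)=1$ on $I_j$. On that interval $\phi\gtrsim\max(y,\ell_j)$, and $\cP_j(\cdot,y)\ge\frac12R_j(\cdot,y)\gtrsim\ell_j^{-1}\min(1,y/\ell_j)$ by Lemma \ref{lem:A2}(ii). Hence
\[
\Theta_v(y)\gtrsim\varepsilon\max(y,\ell_j)\min(1,y/\ell_j)^2\ge\varepsilon y^2\gtrsim\varepsilon\phi(y)^2.\qedhere
\]
\end{proof}

\subsection{A bound on the lifetime}

To prepare for Girsanov's theorem, we allow an additional drift. Let $A\ge0$, and let $\eta:\R\to[0,A]$ be measurable, with
\begin{equation}\label{eta}
b_+(z)+\eta(z)+z_-\ge A\qquad\text{for all $z\in\R$}.
\end{equation}
The case $A=0$, $\eta=0$ is \eqref{SHE} itself. In this subsection $T\in(0,1]$, and $u$ is a continuous solution, on $[0,\tau\wedge T)$, of \eqref{SHE} with $b+\eta$ in place of $b$. Let $K\in(0,\infty]$ be such that $b$ is bounded below on $(-K,\infty)$, and put
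\[
\zeta:=\tau\wedge\inf\Big\{t<\tau:\min_xu(t,x)\le-K\Big\}.
\]

\begin{proposition}\label{pr:life}
There is a constant $C$, depending only on $b$, $K$ and $\max_{[-2,2]}|\sigma|$, such that
\begin{equation}\label{life}
\P\{\zeta>T\}\le C\,\frac{T^{-1/2}+\ip{u_0^-}\phi}{\ip{u_0^+}\phi+AT}.
\end{equation}
Moreover, when $T=1$,
\begin{equation}\label{neg}
\E\left[\ip{u_-(1)}\phi;\,\zeta>1\right]\le\tfrac12\ip{u_0^-}\phi+C.
\end{equation}
\end{proposition}

\begin{proof}
We work on $[0,\theta]$, where $\theta:=T\wedge\zeta\wedge\tau_N$. No constant will depend on $N$. Let $Y$, $\nu$, $\chi$, $k$ and $h$ be as in \S\ref{sec:dec}. The drift of $Y$ is now $f=f_1-f_2$, where
\[
f_1:=b_+(u)+\eta(u)\ge0,\qquad f_2:=b_-(u)-\nu,\qquad|f_2|\le C+|\nu|.
\]
Put $v:=Y_+$ and $\lambda:=\pi^2/2$.

\emph{Step 1: the negative part.} Subtract the weak equation for $Y$ from \eqref{Kato2}, with $q=\phi$. This gives
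\begin{multline*}
\ip{Y_-(t)}\phi+\Lambda_t(\phi)+\int_0^t\ip{\lambda Y_-+(1-\chi)f_1}\phi\,\d r\\
=\ip{u_0^-}\phi+\int_0^t\ip{(1-\chi)f_2}\phi\,\d r-\iint_t(1-\chi)k\phi\,\d\xi.
\end{multline*}
All terms on the left are nonnegative, and the last term is a martingale up to $\theta$. By \eqref{dec}, the nondecreasing process
\[
L_t:=\Lambda_t(\phi)+\int_0^t\ip{Y_-+(1-\chi)f_1+|\nu|}\phi\,\d r
\]
therefore satisfies
\begin{equation}\label{EL}
\E L_\theta\le\ip{u_0^-}\phi+C.
\end{equation}
The same identity, with the integrating factor $\e^{\lambda t}$, gives $\E[\e^{\lambda\theta}\ip{Y_-(\theta)}\phi]\le\ip{u_0^-}\phi+C$. Since $u_-\le Y_-+1$ and $\e^{-\lambda}<1/2$, we obtain \eqref{neg} on letting $N\to\infty$.

\emph{Step 2: It\^o's formula.} Fix $x\in(0,1)$, and use \eqref{Kato2} with the test functions $q_\delta:=\cG_\delta R_i(x,\cdot)$. They satisfy $q_\delta''=\ell_i^{-2}(q_\delta-G_\delta(x,\cdot))$. Since $v$ is continuous, we may let $\delta\to0$ and then sum over $i$. Thus \eqref{Kato2} holds for $q=\cP_j(x,\cdot)$, with $\ip v{q''}$ read as $(\cP_jv)''(x)$, and $\Lambda(\cP_j(x,\cdot))$ is nondecreasing.

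Now apply It\^o's formula to $\psi(a_j(t,x))$, multiply by $\phi(x)$, and integrate in $x$. With $V_t:=V(v(t))$, we find that
\begin{equation}\label{Ito}
V_t=V_0+\int_0^t\left(-\lambda\ip v\phi+\cD(v)+\ip{\chi f}{\Phi_v}+\ip{h^2}{\Theta_v}\right)\d r+\cM_t-\Lambda^V_t,
\end{equation}
where $\cM_t:=\iint_th\Phi_v\,\d\xi$ and
\[
\Lambda_t^V:=\Lambda_t(\phi)+\varepsilon\sum_jm_j\int_0^1\d x\,\phi(x)\int_0^t\psi'(a_j(r,x))\,\d\Lambda_r(\cP_j(x,\cdot)).
\]
By linearity and the stochastic Fubini theorem,
\[
\int_0^1\phi(x)\Lambda_t(\cP_j(x,\cdot))\,\d x=\Lambda_t(\cP_j\phi)\le\Lambda_t(\phi).
\]
Hence $\Lambda^V_t\le2\Lambda_t(\phi)$.

\emph{Step 3: a lower bound for $V$.} By Lemma \ref{lem:V}(a) and (c),
\[
\ip{h^2}{\Theta_v}\,\d t\ge c\,\d\langle\cM\rangle_t.
\]
This is the only place where the large values of $\sigma$ matter, and it holds for any $h$.

Where $B(v)\ne0$ we have $u\ge v-1\ge v/2$. Hence $B(v)\le\chi f_1$, and Lemma \ref{lem:V}(a) and (b) give
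\[
-\lambda\ip v\phi+\cD(v)+\ip{\chi f}{\Phi_v}\ge\tfrac14\ip{B(v)}\phi-C\ip v\phi+\tfrac14\ip{\chi f_1}\phi-C-2\ip{|\nu|}\phi.
\]
By \eqref{cubic} and Jensen's inequality, the first two terms on the right sum to at least $cV^3-C$. By \eqref{eta}, $\chi f_1\ge A-1-Y_--(1-\chi)f_1$. So \eqref{Ito} yields, for $t\le\theta$,
\begin{equation}\label{Vlow}
V_t\ge\ip{u_0^+}\phi+cAt+c\int_0^tV^3\,\d r-C+\big(\cM_t+c\langle\cM\rangle_t\big)-2L_t.
\end{equation}

\emph{Step 4: conclusion.} Keep the constants $c,C$ of \eqref{Vlow}, and put $M:=\ip{u_0^+}\phi+AT$. For $t\ge T/2$, the first two terms on the right of \eqref{Vlow} sum to at least $4a$, where $a:=\frac14\min(1,c/2)M$. We may assume that $a\ge C$ and $ca^2T\ge1$. Otherwise $M\lesssim T^{-1/2}$, and \eqref{life} is trivial.

Let $E$ be the event that $\cM_t+c\langle\cM\rangle_t>-a$ for all $t\le\theta$ and that $2L_\theta<a$. The exponential martingale inequality and \eqref{EL} give
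\[
\P(E^c)\le\e^{-2ca}+2\E L_\theta/a\lesssim(1+\ip{u_0^-}\phi)/M.
\]
On $E\cap\{\theta=T\}$, the continuous function $V$ would satisfy $V_t\ge a+c\int_{T/2}^tV^3\,\d r$ on $[T/2,T]$. This is impossible, because the solution of $\dot w=cw^3$ started from $a$ explodes after time $1/(2ca^2)\le T/2$. So $\P\{\theta=T\}\le\P(E^c)$, and we let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:fall}
Let $K=\|u_0^-\|_\infty+3$. Then $\P\{\zeta\le T,\ \zeta<\tau\}\le CT$, where $C$ depends only on $b$, $K$ and $\max_{[-K,2]}|\sigma|$.
\end{lemma}

\begin{proof}
Let $D:=\sup_{z\ge-K}b_-(z)$. We may assume that $DT\le1$. Put
\[
W:=G\circledast\big(\sigma(u)\1\{u\le2\}\1\{t<\zeta\wedge T\}\xi\big).
\]
By Lemma \ref{lem:conf}(i), $\P\{\sup|W|\ge1\}\le CT$. Stop at the smaller of $T\wedge\zeta\wedge\tau_N$ and the first time that $\|W(t)\|_\infty=1$. Until then, $W-u$ has drift at most $D$, and its noise vanishes on $\{W-u>-1\}$. By \eqref{Kato1}, $W-u\le\|u_0^-\|_\infty+1$, and so $u\ge-K+1$. As $N$ is arbitrary, the event $\{\zeta\le T,\zeta<\tau\}$ is a.s.\ contained in $\{\sup|W|\ge1\}$.
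\end{proof}

\begin{proof}[Proof of Theorem \ref{th:blow}]
(i) We may assume that $M\ge1$. Apply \eqref{life} and Lemma \ref{lem:fall} with $A=0$, $K=3$ and $T=M^{-2/3}$. They give $\P\{\tau>T\}\lesssim T^{-1/2}M^{-1}+T=2M^{-2/3}$.

(ii) Given $A$, choose $R\ge A$ with $b\ge A$ on $[R,\infty)$. Then $\eta(z):=A\1\{|z|\le R\}$ satisfies \eqref{eta}. Since $\sigma$ has no zeros, the field
\[
\omega:=\frac{\eta(u)}{\sigma(u)}\1\{t<\tau\wedge T\}
\]
is bounded by a constant that does not depend on $u_0$. Define
\[
\d\widetilde\P:=\exp\Big(\iint\omega\,\d\xi-\frac12\iint\omega^2\Big)\d\P.
\]
Under $\widetilde\P$, the field $\xi-\omega$ is white noise, and $u$ solves the equation with drift $b+\eta$. With $K=\|u_0^-\|_\infty+3$, Proposition \ref{pr:life} and Lemma \ref{lem:fall} give
\[
\widetilde\P\{\tau>T\}\le C\,\frac{T^{-1/2}+\|u_0\|_\infty}{AT}+CT,
\]
where $C$ depends on neither $A$ nor $T$. The right-hand side is less than $1$ if we take $T$ small and then $A$ large. Since $\widetilde\P$ and $\P$ are equivalent, $\P\{\tau\le T\}>0$.

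(iii) Now we may take $K=\infty$, so that $\zeta=\tau$. Take $T=1$, let $C$ be the constant of Proposition \ref{pr:life}, and put $A:=2C(1+8C)$. If $\ip{u_0^-}\phi\le8C$, then \eqref{life} gives $\widetilde\P\{\tau\le1\}\ge1/2$. The density $\d\widetilde\P/\d\P$ is bounded in $L^2(\P)$ uniformly in $u_0$. By the Cauchy--Schwarz inequality, there is a $p\in(0,1)$ such that $\P\{\tau\le1\}\ge p$ for all such $u_0$.

For arbitrary $u_0$, put $x_n:=\P\{\tau>n\}$ and $y_n:=\E[\ip{u_-(n)}\phi;\tau>n]$. The Markov property, Chebyshev's inequality and \eqref{neg} with $A=0$ give
\[
x_{n+1}\le x_n-p\Big(x_n-\frac{y_n}{8C}\Big),\qquad y_{n+1}\le\tfrac12y_n+Cx_n.
\]
With $\vartheta:=p/(2C)$, it follows that $x_{n+1}+\vartheta y_{n+1}\le(1-p/2)x_n+\frac34\vartheta y_n$. Hence $x_n\to0$ exponentially fast.
\end{proof}

\section{Proof of Theorem \ref{th:glob}}

\subsection{A uniform bound}

The next proposition says that a bound on the quadratic variation is enough to control the supremum, provided that the noise is large only where the solution is high.

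\begin{proposition}\label{pr:unif}
Let $(H_j)_{j\ge j_0}$ be positive numbers with $\sum_j4^{-j}H_j^3=\infty$, and let $q,\varepsilon>0$. Then there is an $R<\infty$ with the following property. Let $h$ be any bounded predictable field with $\iint h^2\le q$, and put $X:=G\circledast(h\xi)$. Suppose that
\begin{equation}\label{high}
X\ge2H_j\quad\text{on}\quad\{|h|>2^j\},\qquad\text{for every $j\ge j_0$}.
\end{equation}
Then $\P\{\sup X\ge R\}\le\varepsilon$.
\end{proposition}

\begin{proof}
Define
\[
m_j:=4^{-j}H_j^3,\qquad Q_j:=\iint h^2\min(1,2^{-j}|h|).
\]
The sequence $Q_j$ is nonincreasing, and $Q_{j_0}\le q$. We first prove two estimates with universal constants. For all $i\ge j_0$ and $a>0$,
\begin{equation}\label{end}
\P\{Q_i\le a,\ \sup X\ge2H_i\}\lesssim a/m_i^2.
\end{equation}
If moreover $i'>i$ and $S:=\sum_{i\le j<i'}m_j$, then
\begin{equation}\label{halve}
\P\{Q_i\le a,\ Q_{i'+2}>a/2\}\lesssim a^{1/4}S^{-1/2}.
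\end{equation}
Set $h$ equal to zero after the stopping time at which the integral defining $Q_i$ first exceeds $a$. This preserves \eqref{high} and changes nothing on $\{Q_i\le a\}$. So in proving \eqref{end} and \eqref{halve} we may assume that $Q_i\le a$ a.s. Put
\[
g_j:=h\1\{|h|\le2^j\},\qquad k_j:=h-g_j,\qquad W_j:=G\circledast(g_j\xi).
\]
Summing a geometric series, we see that
\begin{equation}\label{geom}
\sum_{j\ge i}2^{-j}\iint|g_j|^3\le2Q_i\le2a.
\end{equation}

\emph{Step 1: proof of \eqref{end}.} By \eqref{high}, $h=g_i$ until $\max_xX(t,x)$ first reaches $2H_i$, and so $X=W_i$ up to that time. By Lemma \ref{lem:conf}(i) and \eqref{geom},
\[
\P\{\sup X\ge2H_i\}\le\P\{\sup|W_i|\ge2H_i\}\lesssim8^iH_i^{-6}\,2^ia=a/m_i^2.
\]

\emph{Step 2: proof of \eqref{halve}.} Let $\nu_j$ be given by Lemma \ref{lem:conf}(ii) for $g=g_j$, $s=2^j$ and $H=H_j$. Then $m_j\E\iint|\nu_j|\lesssim2^{-j}\E\iint|g_j|^3$. By \eqref{geom}, the random variable
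\[
F:=\sum_{i\le j<i'}m_j\iint|\nu_j|
\]
satisfies $\E F\lesssim a$. Consider
\[
Y_j:=G\circledast|\nu_j|+G\circledast(k_j\xi)\ge X-(W_j-G\circledast\nu_j)\ge X-H_j.
\]
By \eqref{high}, the noise $k_j$ vanishes on $\{Y_j<H_j\}$. So \eqref{Kato1}, applied to $-Y_j$, shows that $Y_j\ge0$. Lemma \ref{lem:mass} then shows that the martingale
\[
\cM_t:=\sum_{i\le j<i'}m_j\iint_tk_j\,\d\xi
\]
is bounded below by $-F$.

On $\{|h|>2^{i'}\}$, all the $k_j$ in this sum equal $h$. Hence
\[
Q_{i'+2}\le\iint h^2\1\{|h|>2^{i'}\}+\tfrac14Q_i\le S^{-2}\langle\cM\rangle_\infty+\tfrac14a.
\]
By \eqref{DDS}, for every $r>0$,
\[
\P\{Q_{i'+2}>a/2\}\le\P\{\langle\cM\rangle_\infty\ge S^2a/4\}\le\P\{F>r\}+\frac{2r}{S\sqrt a}\lesssim\frac ar+\frac r{S\sqrt a}.
\]
The choice $r=a^{3/4}S^{1/2}$ gives \eqref{halve}.

\emph{Step 3: iteration.} Let $L>0$, and put $q_n:=2^{-n}q$ and $S_n:=2^{-n/4}L$. We define nonrandom integers $i_0:=j_0<i_1<\cdots$ as follows. Given $i_n$, we stop if $m_j\ge S_n$ for some $j\ge i_n$. Otherwise we let $i'$ be the least integer with $\sum_{i_n\le j<i'}m_j\ge S_n$, and we put $i_{n+1}:=i'+2$. In the latter case,
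\[
\sum_{i_n\le j<i_{n+1}}m_j\le4S_n.
\]
Since $\sum_nS_n<\infty$ and $\sum_jm_j=\infty$, the procedure stops at some $n$. Choose $j\ge i_n$ with $m_j\ge S_n$, and put $R:=2H_j$. This number depends only on $L$ and the sequence $(H_j)$. By \eqref{end} and \eqref{halve},
\[
\P\{\sup X\ge R\}\lesssim\frac{q_n}{S_n^2}+\sum_{l<n}q_l^{1/4}S_l^{-1/2}\lesssim qL^{-2}+q^{1/4}L^{-1/2}.
\]
It remains to take $L$ large.
\end{proof}

\subsection{A criterion for global existence}

\begin{proposition}\label{pr:crit}
Suppose that, on $[2,\infty)$, the function $\sigma$ is positive, strictly increasing and unbounded, and that
\begin{equation}\label{crit}
\int_2^\infty\frac{z^2\,\d z}{\sigma(z)^2}=\infty,\qquad
\liminf_{w\downarrow0}\ w\sup_{z>2}\big(b(z)-w\sigma(z)^2\big)_+=0.
\end{equation}
Then $\sup_{t<\tau\wedge T}\max_xu(t,x)<\infty$ a.s., for all $T>0$ and $u_0\in C_0$.
\end{proposition}

\begin{proof}
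Fix $\varepsilon\in(0,1)$, and let $Y$, $\nu$, $\chi$ and $h$ be as in \S\ref{sec:dec}. None of the constants chosen below depends on $N$.

\emph{Step 1: the quadratic variation.} Let $\theta_1$ be the first time that $\|\nu(t)\|_\infty\ge\lambda$, where $\lambda>0$ is so large that $\P\{\theta_1\le T\}\le\varepsilon$. Put
\[
C_w:=\sup_{z\ge-1}\big(b(z)-w\sigma(z)^2\1\{z>2\}\big)_+,\qquad a:=\|u_0\|_\infty+T(\lambda+C_w).
\]
By \eqref{crit}, we can fix $w>0$ such that $aw\le\varepsilon^2$. Put $q:=a/w$. Let $\theta$ be the smaller of $T\wedge\tau_N\wedge\theta_1$ and the first time that $\iint_th^2=q$. From now on, $h$ is set equal to zero after $\theta$.

Since $u>-1$ on $\{Y>0\}$, we have $\chi(b(u)+\nu)\le\lambda+C_w+wh^2$ on $[0,\theta]$. By \eqref{Kato1}, the field
\[
U:=\cG u_0^++G\circledast(\lambda+C_w+wh^2)+G\circledast(h\xi)
\]
is nonnegative, and $u\le1+U$ on $[0,\theta]$. Let $\cM_t:=\iint_th\,\d\xi$. Lemma \ref{lem:mass} gives $\cM\ge-a-wq=-2a$. By \eqref{DDS}, $\P\{\langle\cM\rangle_\infty=q\}\le2a/\sqrt q\le2\varepsilon$. Thus
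\begin{equation}\label{theta}
\P\{\theta<T\wedge\tau_N\}\le3\varepsilon.
\end{equation}

\emph{Step 2: removing the drift.} Define $\d\widetilde\P:=\exp(-w\cM_\infty-\frac12w^2\langle\cM\rangle_\infty)\,\d\P$. Under $\widetilde\P$, the field $\tilde\xi:=\xi+wh$ is white noise. Since $w^2q\le1$, the Cauchy--Schwarz inequality gives $\P(E)\le2\widetilde\P(E)^{1/2}$ for every event $E$. With $X:=G\circledast(h\tilde\xi)$, Step 1 shows that
\begin{equation}\label{uX}
u\le1+a+X\qquad\text{on $[0,\theta]$}.
\end{equation}

\emph{Step 3: the supremum.} For large $j$, let $z_j>2$ solve $\sigma(z_j)=2^j$, and put $H_j:=z_j/4$. Then
\[
\int_{z_{j-1}}^{z_j}\frac{z^2\,\d z}{\sigma(z)^2}\lesssim4^{-j}H_j^3,
\]
and so $\sum_j4^{-j}H_j^3=\infty$. Choose $j_0$ with $z_{j_0}\ge2(1+a)$. If $j\ge j_0$ and $|h|>2^j$, then $u>z_j$, and \eqref{uX} gives $X\ge2H_j$. Proposition \ref{pr:unif}, applied under $\widetilde\P$, provides an $R$, independent of $N$, with $\widetilde\P\{\sup X\ge R\}\le\varepsilon^2$. Together with \eqref{theta} and \eqref{uX}, this gives
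\[
\P\Big\{\sup_{t\le T\wedge\tau_N}\max_xu(t,x)>1+a+R\Big\}\le5\varepsilon.
\]
Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:glob}]
Put $b^*(z):=1+\max_{0\le y\le z}b_+(y)$. By mollifying $b^*$ and adding $\arctan z$, we obtain a smooth, strictly increasing function $\bar b$ with $b^*(z)\le\bar b(z)\le3b^*(z+1)$ for $z\ge0$. In particular, $\int^\infty z^2\,\d z/\bar b(z)=\infty$.

Let $y_1:=1$. Given $y_n$, put $w_n:=1/(n\bar b(y_n+1))$, and choose $y_{n+1}\ge y_n+2$ so large that
\[
w_n\int_{y_n+1}^{y_{n+1}}\frac{z^2\,\d z}{\bar b(z)}\ge1.
\]
The sequence $w_n$ decreases to $0$. Let $\Xi$ be a smooth, positive, nondecreasing function that equals $1/w_n$ on $[y_n+1,y_{n+1}]$ for every $n$. Define
\[
\sigma:=(\Xi\,\bar b)^{1/2}\qquad\text{on $[1,\infty)$}.
\]
This function is strictly increasing and unbounded, and the integral in \eqref{crit} diverges by the choice of $y_{n+1}$. We have $b(z)\le w_n\sigma(z)^2$ for $z\ge y_n+1$, and $w_nb(z)\le1/n$ for $0\le z\le y_n+1$. So the second condition in \eqref{crit} holds along $w=w_n$.

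Define $\sigma(-z)$ for $z\ge1$ in the same way, starting from the drift $-b(-z)$, and join the two pieces by a smooth positive function. Proposition \ref{pr:crit} applies to both $u$ and $-u$. Hence $\sup_{t<\tau\wedge T}\|u(t)\|_\infty<\infty$ a.s.\ for every $T$, and therefore $\tau=\infty$ a.s.
\end{proof}

\section{Proof of Theorem \ref{th:Riesz}}

We adapt the functional of Lemma \ref{lem:V}. Write $h:=\sigma(u)\ge0$ and $\|g\|_\kappa^2:=\int\!\!\int g(x)g(y)\kappa(x-y)\,\d x\,\d y$. For $j\ge0$, put
\[
\ell_j:=2^{-j(\beta-1)/2},\qquad m_j:=2^j\ell_j^d,\qquad\varepsilon_j:=m_j^{\alpha/(2d)}.
\]
Since $\beta>1+2/d$, we have $\sum_j\varepsilon_j<\infty$. Let $p_j$ be the periodization of the probability density proportional to $(1+|x|^2/\ell_j^2)^{-d}$. Then $|\nabla p_j|\lesssim\ell_j^{-1}p_j$, $|\Delta p_j|\lesssim\ell_j^{-2}p_j$ and $p_j\lesssim p_{j+1}$. Also, $p_j(x)\gtrsim\ell_j^{-d}$ for $|x|\le\sqrt d\,\ell_j$.

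Put $a_j:=2^{-j}p_j*u$. There is a constant $K>1$ such that $a_j\le Ka_{j+1}$, and $a_j(x)\le Ka_j(y)$ whenever $|x-y|\le\sqrt d\,\ell_j$. Take $\psi$ as before, but with $\psi''=1$ on $[1,K^3]$, and define
\[
V:=\int u+\varepsilon\sum_j\varepsilon_j2^j\int\psi(a_j).
\]
If $\varepsilon$ is small, then $\int u\le V\le2\int u$, and the derivative of $V$ with respect to $u$ takes values in $[1,2]$. Since $h$ and $\kappa$ are nonnegative, the martingale part $\cM$ of $V$ satisfies $\d\langle\cM\rangle\le4\|h\|_\kappa^2\,\d t$.

\emph{Step 1: the Laplacian.} Where $\psi'(a_j)\ne0$, we have $p_j*u\le2p_j*(u\1\{u>2^{j-2}\})$. So the Laplacian contributes to the drift of $V$ at least
\[
-C\varepsilon\sum_j\ell_j^{-2}\int u\1\{u>2^{j-2}\}\ge-C\varepsilon\int u^\beta.
\]
We fix $\varepsilon$ so small that the reaction term absorbs this.

\emph{Step 2: the It\^o term.} Suppose that $V$ is so large that $a_0>K^2$ everywhere. Divide the torus into cubes of side $1/\lceil1/\ell_j\rceil$, and let $\cQ_j$ consist of those cubes on which $1\le a_j\le K^3$. For any $x$, consider the least $j$ with $a_j(x)\le K^2$. Then $a_j(x)>K$, so the cube of that generation containing $x$ belongs to $\cQ_j$. Thus the families $\cQ_j$ together cover the torus. Since $\int a_j\le2^{-j}V$, we have $\#\cQ_j\lesssim V/m_j$. The It\^o term of $V$ is
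\[
\frac\varepsilon2\sum_j\varepsilon_j2^{-j}\int\psi''(a_j(x))\,\|p_j(x-\cdot)h\|_\kappa^2\,\d x\gtrsim\sum_jT_j,
\qquad T_j:=\frac{\varepsilon_j}{m_j}\sum_{Q\in\cQ_j}\|h\1_Q\|_\kappa^2.
\]

For $Q,Q'\in\cQ_j$, the $\kappa$-inner product of $h\1_Q$ and $h\1_{Q'}$ is at most
\[
C\big(1+\operatorname{dist}(Q,Q')/\ell_j\big)^{-\alpha}\|h\1_Q\|_\kappa\|h\1_{Q'}\|_\kappa.
\]
For cubes that touch, this is the Cauchy--Schwarz inequality. For the others it follows from $(\int_Qh)^2\lesssim\ell_j^\alpha\|h\1_Q\|_\kappa^2$. The sum of the distance factors over $Q'\in\cQ_j$ is $\lesssim(\#\cQ_j)^{1-\alpha/d}$. By Schur's test, the restriction $h_j$ of $h$ to the union of $\cQ_j$ satisfies
\[
\|h_j\|_\kappa^2\lesssim(V/m_j)^{1-\alpha/d}\sum_{Q\in\cQ_j}\|h\1_Q\|_\kappa^2=V^{1-\alpha/d}\varepsilon_jT_j.
\]
Since $0\le h\le\sum_jh_j$, we conclude that $\|h\|_\kappa^2\le(\sum_j\|h_j\|_\kappa)^2\lesssim V^{1-\alpha/d}\sum_jT_j$.

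\emph{Step 3: conclusion.} Steps 1 and 2 and Jensen's inequality show that, while $V$ is large,
\[
\d V\ge cV^\beta\,\d t+cV^{\alpha/d-1}\,\d\langle\cM\rangle+\d\cM.
\]
By It\^o's formula, there are constants $V_*,c>0$ such that $V^{1-\beta}+ct$ is a supermartingale up to time $\tau_N\wedge\theta$, where $\theta$ is the first time that $V\le V_*$. We may assume that $M>V_*$. Since $V\ge M$ initially, optional stopping gives
\[
\P\{\theta<\tau\}\le(V_*/M)^{\beta-1},\qquad c\,\E[\tau\wedge\theta]\le M^{1-\beta}.
\]
The theorem follows from Chebyshev's inequality.\qed

\appendix
\section{On the heat kernel and the resolvent}

\begin{lemma}\label{lem:A1}
In the notation of Lemma \ref{lem:conf}, for $p\ge2$ and $n\ge0$,
\[
\E\iint|D_n|^p\le C_p2^{-np/2}\,\E\iint|g|^p.
\]
\end{lemma}

\begin{proof}
We have $G_t(x,y)=\Gamma(t,x-y)-\Gamma(t,x+y)$, where
\[
\Gamma(t,x):=\1\{t>0\}\sum_{l\ge1}\e^{-l^2\pi^2t/2}\cos(l\pi x).
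\]
Put $\Gamma_n:=(\rho_n-\rho_{n-1})*\Gamma$. At the frequency $(\omega,l\pi)$ with $l\ge1$, the Fourier transform of $\rho_n-\rho_{n-1}$ is $O(\min(1,4^{-n}|\omega|+2^{-n}l))$. By Plancherel's theorem,
\[
\int_\R\int_0^2\Gamma_n^2\,\d x\,\d t\lesssim\sum_{l\ge1}\int_\R\frac{\min(1,16^{-n}\omega^2+4^{-n}l^2)}{\omega^2+l^4}\,\d\omega\lesssim\sum_{l\ge1}\min(4^{-n},l^{-2})\lesssim2^{-n}.
\]
By the stochastic Fubini theorem, $D_n(t,x)$ is the Walsh integral of $g(r,y)$ against the kernel
\[
\gamma_n(t,x;r,y):=\Gamma_n(t-r,x-y)-\Gamma_n(t-r,x+y).
\]
The integral of $\gamma_n^2$ is $O(2^{-n})$, whether it is taken in $(r,y)$ or in $(t,x)$. The Burkholder--Davis--Gundy and H\"older inequalities give
\[
\E|D_n(t,x)|^p\le C_p2^{-n(p/2-1)}\iint\gamma_n^2\,\E|g(r,y)|^p\,\d r\,\d y.
\]
Now integrate in $(t,x)$.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $0<y\le1/2$, $J\le i\le j$, and $I_j=[y+\ell_j/3,y+\ell_j]$. Then:
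\begin{enumerate}
\item[(i)] $R_i(x,z)\le16R_i(x',z)$ for all $x,x'\in I_j$ and $z\in[0,1]$;
\item[(ii)] $R_j(x,y)\gtrsim\ell_j^{-1}\min(1,y/\ell_j)$ for all $x\in I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $R_i$ is
\[
R_i(x,z)=\frac{\sinh((x\wedge z)/\ell_i)\,\sinh((1-x\vee z)/\ell_i)}{\ell_i\sinh(1/\ell_i)}.
\]
Since $\coth a\le1+1/a$ and $I_j\subset[\ell_j/3,5/8]$, we have on $I_j$, for $z\in(0,1)$,
\[
|\partial_x\log R_i(x,z)|\le\frac1{\ell_i}+\frac1{\min(x,1-x)}\le\frac4{\ell_j}.
\]
The interval has length $2\ell_j/3$, and $\e^{8/3}<16$. This proves (i). For $x\in I_j$, we also have $\sinh((1-x)/\ell_j)/\sinh(1/\ell_j)\ge\frac12\e^{-x/\ell_j}$. Hence $R_j(x,y)\ge(1-\e^{-2y/\ell_j})/(4\e\ell_j)$, which proves (ii).
\end{proof}

\begin{small}
\begin{thebibliography}{99}
\bibitem{BG} J. Fern\'andez Bonder and P. Groisman, Time-space white noise eliminates global solutions in reaction-diffusion equations, \emph{Phys. D} \textbf{238} (2009), 209--215.
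\bibitem{CZ} Y. Chen and T. Zhang, Non-blow-up of stochastic heat equations by noise, arXiv:2609.13963 (2026).
\bibitem{DKZ} R. C. Dalang, D. Khoshnevisan and T. Zhang, Global solutions to stochastic reaction-diffusion equations with super-linear drift and multiplicative noise, \emph{Ann. Probab.} \textbf{47} (2019), 519--559.
\bibitem{DeV} R. A. DeVore, Nonlinear approximation, \emph{Acta Numer.} \textbf{7} (1998), 51--150.
\bibitem{FN} M. Foondun and E. Nualart, The Osgood condition for stochastic partial differential equations, \emph{Bernoulli} \textbf{27} (2021), 295--311.
\bibitem{Fuj} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} \textbf{13} (1966), 109--124.
\bibitem{JO} M. Joseph and S. Ovhal, Blowup for the multiplicative stochastic heat equation with superlinear drift, arXiv:2511.23403.
\bibitem{Kap} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} \textbf{16} (1963), 305--330.
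\bibitem{Kato} T. Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} \textbf{13} (1972), 135--148.
\bibitem{Mau} M. Maurelli, Non-explosion by Stratonovich noise for ODEs, \emph{Electron. Commun. Probab.} \textbf{25} (2020), no.~68.
\bibitem{M91} C. Mueller, Long time existence for the heat equation with a noise term, \emph{Probab. Theory Related Fields} \textbf{90} (1991), 505--517.
\bibitem{M00} C. Mueller, The critical parameter for the heat equation with a noise term to blow up in finite time, \emph{Ann. Probab.} \textbf{28} (2000), 1735--1746.
\bibitem{MS} C. Mueller and R. Sowers, Blowup for the heat equation with a noise term, \emph{Probab. Theory Related Fields} \textbf{97} (1993), 287--320.
\bibitem{S22} M. Salins, Global solutions to the stochastic reaction-diffusion equation with superlinear accretive reaction term and superlinear multiplicative noise term on a bounded spatial domain, \emph{Trans. Amer. Math. Soc.} \textbf{375} (2022); arXiv:2110.10130.
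\bibitem{S25} M. Salins, Solutions to the stochastic heat equation with polynomially growing multiplicative noise do not explode in the critical regime, \emph{Ann. Probab.} \textbf{53} (2025); arXiv:2309.04330.
\bibitem{S24} M. Salins, Global solutions to the stochastic heat equation with superlinear accretive reaction term and polynomially growing multiplicative noise, arXiv:2409.15527.
\bibitem{SZ} M. Salins and Y. Zhang, Positive probability of explosion for stochastic heat equation with superlinear accretive reaction term and polynomially growing multiplicative noise, arXiv:2605.11319 (2026).
\bibitem{Walsh} J. B. Walsh, An introduction to stochastic partial differential equations, \emph{Lecture Notes in Math.} \textbf{1180}, Springer (1986), 265--439.
\end{thebibliography}
\end{small}
\end{document}
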